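# Closures of the strata of the moduli space of four-gonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-gonal curves are divided into strata by the splitting types of two vector bundles on $\mathbb P^1$. For curves that are not bi-hyperelliptic, we determine in every genus when one stratum lies in the closure of another. For the strata in the main theorem of Brundu and Sacchiero we also describe the closure point by point. All closures are unions of strata if and only if $g\le 10$.

**Contents**

0. Preliminaries
1. Strata of the first kind
2. Strata of the second kind
3. Strata of the third kind
4. Proof of the Key-lemma
5. The frontier condition

## Introduction

Trigonal curves of genus $g$ are stratified by the Maroni invariant. The strata form a chain, each lying in the closure of the preceding one. This paper answers the corresponding question in gonality four.

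We work over $\mathbb C$ and put $n=g+3$. Let $\mathcal H$ be the Hurwitz space of degree four covers $\pi:X\to\mathbb P^1$, where $X$ is smooth and connected of genus $g$ and $\pi$ is not a composition of two double covers. It is smooth of dimension $2n$. For $g\ge10$ the pencil is unique, and $\mathcal H/PGL_2$ is homeomorphic to the space of four-gonal curves studied by Brundu and Sacchiero [1].

A cover determines its Tschirnhausen bundle and its bundle of conics,
$$E=\mathcal O(e_1)\oplus\mathcal O(e_2)\oplus\mathcal O(e_3),\qquad F=\mathcal O(f_1)\oplus\mathcal O(f_2).$$
Both have degree $n$, and we take $e_1\le e_2\le e_3$ and $f_1\le f_2$. The summand $\mathcal O(f_2)$ defines a surface $S$, ruled by conics, with $X\subset S\subset\mathbb P(E)$. Let $\mathcal H_\sigma$ be the stratum with invariants $\sigma=(e_1,e_2,e_3;f_1,f_2)$, and set
$$p=2e_1-f_1,\qquad q=2e_2-f_2,\qquad r=f_1-e_2,\qquad s=e_3-f_1.$$
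We call $\sigma$ *admissible* if $p,q,r\ge0$.

In the notation of [1], $(a,b,c)=(e_1-2,e_2-2,e_3-2)$ and $\lambda-t=f_1$. The Main Theorem of [1] concerns the loci $\mathcal M^\lambda_g(a,b)$ with $t=0$, which are dense in the strata with $s\le0$. It shows that they are non-empty and irreducible, computes their dimensions, and arranges the coarser loci $\overline{\mathcal M}^\lambda_g$ in a chain.

The individual strata are now well understood. Deopurkar and Patel [5] computed their dimensions. Canning and Larson [2], [3] bounded the invariants and studied the strata in low genus. Vakil and Vemulapalli [13] proved that $\mathcal H_\sigma\neq\emptyset$ exactly when $\sigma$ is admissible; see also Lin [8].

Less is known about how the strata fit together. The only results in arbitrary genus that we know are the chain in [1], a chain of Maroni loci indexed by $e_1$ [5, Theorem 2.10], and the study of the divisorial loci in [5], [10].

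Given a second tuple $\sigma'$, whose invariants carry a prime, put
$$\alpha=e_1-e_1',\qquad \beta=f_1-f_1',\qquad h=e_3'-e_3 .$$
Write $\sigma'\le\sigma$ if $\alpha,\beta,h\ge0$. By semicontinuity, this holds whenever $\mathcal H_{\sigma'}$ meets $\overline{\mathcal H}_\sigma$. Set $\epsilon=1$ if $e_2=e_3$, and $\epsilon=0$ otherwise. We say that an admissible $\sigma$ is

- of the *first kind* if $s<0$ and $f_2\le 2e_1$;
- of the *third kind* if $s>0$, or if $s=q=pr=0$;
- of the *second kind* otherwise.

**Main Theorem.** *Let $\sigma\ne\sigma'$ be admissible tuples of the same genus.*

*i) We have $\mathcal H_{\sigma'}\subset\overline{\mathcal H}_\sigma$ if and only if $\sigma'\le\sigma$ and the following condition holds.*

| *kind of $\sigma$* | *condition* |
|---|---|
| *first* | *none* |
| *second* | *$s'>0$, or $r'\le h$, or $\alpha-\beta\le 2h+\epsilon'$* |
| *third* | *$\beta\le\min(2h,\alpha+h)$ and $q'\le q$; moreover, if $q=0$, then $\alpha$ and $h$ are even* |

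*ii) Let $\sigma$ be of the second kind and $\sigma'\le\sigma$. A cover $X'\in\mathcal H_{\sigma'}$ lies in $\overline{\mathcal H}_\sigma$ if and only if some non-zero $\ell\in H^0(E'(-e_3))$ cuts on $S'$ a curve whose components in the fibres have total degree at least $\alpha-\beta$. For every other $\sigma$ with $s\le0$, the closure $\overline{\mathcal H}_\sigma$ is a union of strata.*

*iii) The closure of every stratum is a union of strata if and only if $g\le10$.*

Part i) gives the whole closure order, with no restriction on $t$. Part ii) gives every point of each $\overline{\mathcal M}^\lambda_g(a,b)$, and the chain of [1] is sharpened in 5.3. When $s>0$, we determine the strata contained in $\overline{\mathcal H}_\sigma$, but not in general its intersection with the other strata. As in [1], bi-hyperelliptic curves are excluded.

Sections 1, 2 and 3 treat the three kinds. The degenerations needed in Section 3 are constructed in Section 4, and part iii) is proved in Section 5.

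## 0. Preliminaries

Here $E=\ker(\mathrm{tr}:\pi_*\omega_\pi\to\mathcal O)$, and $X$ is embedded in $\mathbb P(E)$ so that $H=\mathcal O(1)$ restricts to $\omega_\pi$. Degrees of curves in $\mathbb P(E)$ refer to the ample class $H$. A section of $E(-k)$ or $\mathrm{Sym}^2E(-k)$ is called a form of *weight* $k$. A splitting of $E$ gives coordinates $x_i$ of weight $e_i$.

**Theorem 0.1** ([4], [11] for i); [13, §3] for ii); [5, Remark 4.2] for iii)).

*i) The curve $X$ is the complete intersection of*
$$Q_1=\sum_{i\le j} a_{ij}x_ix_j,\qquad Q_2=\sum_{i\le j} b_{ij}x_ix_j,$$
*where $\deg a_{ij}=e_i+e_j-f_1$ and $\deg b_{ij}=e_i+e_j-f_2$. Conversely, two such forms with finite intersection in every fibre define a quadruple cover with bundles $E,F$. The construction works in families.*

*ii) $\mathcal H_\sigma$ is non-empty if and only if $\sigma$ is admissible.*

*iii) In that case $\mathcal H_\sigma$ is irreducible of codimension*
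$$\mathrm{cd}(\sigma)=h^1(\mathrm{End}\,E)+h^1(\mathrm{End}\,F)-h^1(F^\vee\otimes\mathrm{Sym}^2E).$$

Thus $S=\{Q_2=0\}$. The forms $a_{11},b_{22},b_{13},b_{12}$ have degrees $p,q,r,-s$, and $\det Q_2$ has degree $q+2r=3f_1-n$. We will use the identities
$$e_2-e_1=q+s,\quad e_3-e_2=r+s,\quad f_2-f_1=p+q+2s,\quad n=3p+5q+4r+6s,\tag{1}$$
$$p-p'=2\alpha-\beta,\quad q-q'=2h-2\alpha+\beta,\quad r-r'=\alpha+\beta-h,\quad s'-s=\beta+h.\tag{2}$$
Evaluating 0.1 iii) gives
$$\mathrm{cd}(\sigma)=\begin{cases}2e_3-f_1-3+\epsilon&\text{if $\sigma$ is of the second kind},\\ e_3-2&\text{if } s>0.\end{cases}\tag{3}$$

**Notation.** We put $A=\{x_2=x_3=0\}$. If $b_{11}=0$, then $A\subset S$ and the divisor $P=A\cap X$ has degree $p$.

**Remark 0.2.**

(a) Every non-zero quadric of $F$ has smooth general fibre. Otherwise the monodromy would preserve a partition of the four sheets into two pairs, and $\pi$ would factor.

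(b) The stack of coherent sheaves on $\mathbb P^1$ is smooth, and the closure of the point given by a bundle $G$ has codimension $h^1(\mathrm{End}\,G)$. So in a flat family over a smooth base, every component of the locus of specializations of $G$ has codimension at most $h^1(\mathrm{End}\,G)$. The same holds for pairs of bundles.

(c) If $X'\in\overline{\mathcal H}_\sigma$, there is a family over a discrete valuation ring with special fibre $X'$ and generic fibre in $\mathcal H_\sigma$. A non-zero form on the generic fibre, suitably rescaled, specializes to a non-zero form, which we call its *limit*.

**Lemma 0.3.** *Let $\sigma$ be of the second or third kind, $\sigma'<\sigma$ and $X'\in\mathcal H_{\sigma'}$. Then $f_2'>2e_1'$, and $A'$ is the only section of degree at most $e_1$ on $S'$. In a family as in 0.2 (c), the limit of $Q_2$ is a multiple of $Q_2'$.*

*Proof.* We have $f_2\ge2e_1$, with equality only if $e_1=e_2$. When $e_1=e_2$, the equality $\alpha=0$ forces $h=0$, hence $\beta>0$. In all cases, therefore,
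$$f_2'-e_1-e_1'=(f_2-2e_1)+\alpha+\beta>0.$$
In particular $b_{11}'=0$. The polar form of $Q_2'$, evaluated on $A'$ and another section of $S'$ of degree at most $e_1$, has negative degree. It vanishes, so the two sections span a ruled surface in $S'$, contradicting 0.2 (a).

Finally $f_1'\le 2e_1'<f_2'$, so $f_1'<n/2\le f_2$. This gives the last claim. ◇

## 1. Strata of the first kind

**Theorem 1.1.** *If $\sigma$ is of the first kind, then $\overline{\mathcal H}_\sigma=\bigcup_{\sigma'\le\sigma}\mathcal H_{\sigma'}$.*

*Proof.* Here $\mathrm{cd}(\sigma)=h^1(\mathrm{End}\,E)+h^1(\mathrm{End}\,F)$. By 0.2 (b), every component of the union has codimension at most $\mathrm{cd}(\sigma)$. It is therefore enough to show that $D=\mathrm{cd}(\sigma')-\mathrm{cd}(\sigma)$ is positive for $\sigma'<\sigma$.

If $f_2'\le2e_1'$, this holds because $h^1(\mathrm{End})$ increases under proper specialization. Assume then that $f_2'>2e_1'$, so $e_1'<e_2'$ and $f_1'<f_2'$.

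Let $d=2e_1-f_2\ge0$, let $\kappa$ be the number of pairs $i<j$ with $e_i=e_j$, and let $\xi$ be $1$ if $f_1=f_2$ and $0$ otherwise. Then $\mathrm{cd}(\sigma)=2e_3-f_1-4-d+\kappa+\xi$, and (3) gives
$$D=\begin{cases}(2h+\epsilon'+d-\kappa)+(\beta-\xi)+1&\text{if }s'\le0,\\ h+d-s+2-\kappa-\xi&\text{if }s'>0.\end{cases}$$
We have $\beta\ge\xi$ and $-s\ge1$. If $e_1=e_2$, then $d=-s\ge1$. If $e_2=e_3$, then $2h+\epsilon'\ge1$. If both equalities hold, then $h\ge1$. Hence $D>0$ for each of the possible values $\kappa=0,1,3$. ◇

## 2. Strata of the second kind

In this section $\sigma$ is of the second kind, so $f_1<f_2$, $e_1<e_3$ and $q+2r>0$. The argument of 1.1 no longer applies to the pair $(E,F)$. We apply it instead to a sheaf depending on a divisor of degree $p$ on $X$.

**Lemma 2.1.** *Let $X\in\mathcal H$, and let $W\subset E$ be a rank two subbundle with base divisor $P_W$ on $X$. Let $\Sigma\subset\mathbb P^1$ be the set of points over which $X\to\mathbb P(W)$ is not an embedding. Then $\Sigma$ is finite.*

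*If $K\subset W$ has colength $k$, its base divisor has degree at most $\deg P_W+2k$. If equality holds and $z\in\mathrm{Supp}(W/K)$, then one of the following occurs:*

- *$K\subset W(-z)$;*
- *$z\in\Sigma$, and $K$ defines in the fibre over $z$ a line meeting $X$ in length two.*

*Proof.* Since $\pi$ does not factor, $X\to\mathbb P(W)$ is birational onto its image. So $\Sigma$ is finite.

Near $z$ write $K=\langle\tau^iy,\tau^jy'\rangle$, where $i\le j$, $\tau$ is a uniformizer and $y,y'$ is a basis of $W$. Regard $y,y'$ as sections of $\omega_\pi(-P_W)$ without common zero. At a point over $z$ of ramification index $m$, the additional base multiplicity is
$$im+\min\big(\mathrm{ord}\,y,(j-i)m\big)\le im+(j-i)\min(\mathrm{ord}\,y,m).$$
The sum over the fibre is at most $4i+(j-i)\mu$, where $\mu=\sum\min(\mathrm{ord}\,y,m)$ is the length of a fibre of $X\to\mathbb P(W)$.

A line meets a finite intersection of two conics in length at most two, so $\mu\le2$. The sum is thus at most $2(i+j)$. Equality with $i=0<j$ requires $\mu=2$. ◇

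For an effective divisor $Z$ on $X$, let $E_Z\subset E$ be the sheaf of linear forms vanishing on $Z$.

**Proposition 2.2.** *Let $X'\in\mathcal H$. Suppose that there are an effective divisor $Z$ of degree $p$ and a rank two subsheaf $K\subset E'_Z$ such that*
$$\deg K\ge e_2+e_3,\qquad H^0(K(-e_3))\ne0.\tag{4}$$
*Then $X'\in\overline{\mathcal H}_\sigma$.*

*Proof.* Let $\mathcal Z$ be the set of all pairs $(X',Z)$ for which such a $K$ exists. We show that every component of $\mathcal Z$ has its general point over $\mathcal H_\sigma$.

**Step 1.** *$\mathcal Z$ is closed, and each component has dimension at least $\dim\mathcal H_\sigma$.*

The sheaves $G_Z=\pi_*\mathcal O(Z)/\mathcal O$ form a flat family over the space of all pairs, which is smooth of dimension $2n+p$. By duality $G_Z^\vee=E'_Z$. Put
$$G=\mathcal O(p-e_1)\oplus\mathcal O(-e_2)\oplus\mathcal O(-e_3).$$
We claim that $\mathcal Z$ is the locus where $G_Z$ is a specialization of $G$.

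By properness of Quot schemes, a specialization of $G$ has quotients of ranks $1,2$ and degrees $-e_3$, $-e_2-e_3$. The two largest summands of its dual then satisfy (4). Conversely, assume (4). The sum of the torsion of $G_Z$ and its largest line bundle summand deforms to a line bundle. The resulting rank three bundle is a specialization of $G$ by (4).

Since $e_1-p<e_2$, we have $h^1(\mathrm{End}\,G)=2(e_3-e_1+p)-3+\epsilon=\mathrm{cd}(\sigma)+p$. Now apply 0.2 (b).

**Step 2.** *The position of $K$.*

Let $(X',Z)\in\mathcal Z$ with $X'\in\mathcal H_{\sigma'}$. By (4), $\alpha,h\ge0$. The saturation $W$ of $K$ in $E'$ defines a section of some degree $m$, and $K$ has colength at most $e_1-m$ in $W$. By 2.1,
$$\deg P_W\ge p-2(e_1-m)=2m-f_1.$$
Restricting quadrics to this section gives a non-zero map $F'\to\mathcal O(2m)$. Its image has degree $2m-\deg P_W\le f_1$. Hence $f_1'\le f_1<f_2'$, so $\sigma'\le\sigma$ and the section lies on $S'$.

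From now on assume $\sigma'\ne\sigma$. By 0.3 the section is $A'$. Thus $W=\langle x_2,x_3\rangle$, $P_W=P'$, and $K$ has colength at most $\alpha$.

**Step 3.** *The part of $\mathcal Z$ over $\mathcal H_{\sigma'}$ has dimension less than $\dim\mathcal H_\sigma$.*

Let $j$ be the dimension of the fibre of $\mathcal Z$ over $X'$, and let $D=\mathrm{cd}(\sigma')-\mathrm{cd}(\sigma)$. The divisor $Z$ lies over $\pi(P')\cup\mathrm{Supp}(W/K)$, so $j\le\alpha$. It is also contained in the divisor of a form of weight $e_3$, so
$$j\le\rho:=h+\max(e_2'-e_3+1,0).$$
If $\epsilon=1$, then $\alpha=h+e_2'-e_3\le\rho-1$. Hence $j\le\rho-\epsilon$ in all cases. Using (3), and $e_2'\le f_1'$ in the second line, we find
$$\begin{aligned}s'\le0:&\quad D=2h+\beta+\epsilon'-\epsilon,&&\rho\le2h+\epsilon';\\ s'>0:&\quad D=h-s+1-\epsilon,&&\rho\le h+\max(1-s-\beta,0).\end{aligned}$$
Therefore $\rho-\epsilon\le D$, with strict inequality if $\beta>0$. This settles the case $\beta>0$.

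Let $\beta=0$. Then $p=p'+2\alpha$, so $K$ has colength $\alpha$ and equality holds in 2.1. Each point $z\in\mathrm{Supp}(W/K)\setminus\Sigma$ satisfies $K\subset W(-z)$. It contributes at least two to the colength, and it is a zero of a form of weight $e_3$ in $K$. Hence
$$j\le\min(\alpha/2,\,h).$$
If $\epsilon=1$, then $h\ge1$ and $D\ge\max(\alpha,1)>j$. If $\epsilon=0$, then $D>h\ge j$ unless $s'\le0$ and $h=\epsilon'=0$.

In this last case $D=j=0$, $\alpha>0$ and $x_3\in K$. By 2.1, the restrictions of $Q_1'$ and $Q_2'$ to the line $x_3=0$ are dependent in some fibre. This is a codimension two condition on the values of $a'_{11},a'_{12},a'_{22},b'_{12},b'_{22}$, all of which have non-negative degree. So the general point of $\mathcal H_{\sigma'}$ is not in the image of $\mathcal Z$, and the claim holds here too. ◇

**Notation.** For a non-zero linear form $\ell$, let $\nu(\ell)$ be the degree of the part of the cycle $S'\cdot\{\ell=0\}$ contained in fibres.

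Suppose $b'_{11}=0$ and write $Q_2'=x_1L+M$, with $L,M$ forms in $x_2,x_3$. Let $\ell=wy$, where $w$ is a binary form and $y$ spans a subbundle of $W=\langle x_2,x_3\rangle$. On the section $y=0$ of $\mathbb P(W)$, the forms $L,M$ restrict to binary forms. If $u$ is their greatest common divisor, then
$$\nu(\ell)=2\deg w+\deg u.\tag{5}$$

**Theorem 2.3.** *Let $\sigma'<\sigma$ and $X'\in\mathcal H_{\sigma'}$. Then $X'\in\overline{\mathcal H}_\sigma$ if and only if $\nu(\ell)\ge\alpha-\beta$ for some non-zero $\ell$ of weight $e_3$.*

*Proof.* Take a family as in 0.2 (c). On the generic fibre we may assume $b_{11}=0$. This is automatic unless $f_2=2e_1=2e_2$, where it is achieved by a constant change of $x_1,x_2$ after a base extension. Then $S\cdot\{x_3=0\}=A+B$, with $B$ effective of degree $e_1+q$.

Let $\ell$ be the limit of $x_3$. The horizontal part of $S'\cdot\{\ell=0\}$ is the sum of the horizontal parts of the limits of $A$ and $B$. By 0.3 the first of these is $A'$, so the sum has degree at most $e_1'+e_1+q$. The whole cycle has degree $2n-2e_3-f_2'=2e_1+q-\beta$. Hence $\nu(\ell)\ge\alpha-\beta$.

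Conversely, suppose $\nu(\ell)\ge\alpha-\beta$. As $e_1'<e_3$, we can write $\ell=wy$ as above.

**Claim.** *For some $k$ with $\alpha-\beta\le k\le\alpha$, there is $K_0\subset W$ of colength $k$ which contains a non-zero form $\ell_0$ of weight $e_3$ and whose base divisor $Z_0$ has degree at least $p'+2k$.*

For $u_0\mid u$, the forms of $\langle y\rangle+u_0W$ vanish on a curve in $S'\cap\{y=0\}$ consisting of $A'$ and $\deg u_0$ lines, counted with multiplicity. On this curve $Q_1'$ cuts a subscheme of $X'$ of length $p'+2\deg u_0$. So for $w_0\mid w$, the sheaf
$$K_0=w_0\big(\langle y\rangle+u_0W\big)$$
contains $\ell$, has colength $k=2\deg w_0+\deg u_0$, and has a base divisor of the required degree.

By (5) we can choose $k$ in the required range, unless $u$ is constant, $\beta=0$ and $\alpha$ is odd. In that case $q'+2r'=q+2r>0$, so $S'$ has a singular fibre, say over $z$. Choose a line of this fibre meeting $A'$, and let $K_1\subset W$ consist of the forms vanishing on it. As before, $K_1$ has colength one and base divisor of degree at least $p'+2$. Take $K_0=w_0K_1$ with $\deg w_0=(\alpha-1)/2<\deg w$. It contains $\ell_0=w_0w_1y$ for any $w_1$ of the appropriate degree vanishing at $z$. This proves the Claim.

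If $\deg Z_0\ge p$, apply 2.2 to a subdivisor of $Z_0$. Otherwise, since $\mathrm{div}\,\ell_0$ has degree $2(p+q)$, choose $Z$ of degree $p$ with $Z_0\le Z\le\mathrm{div}\,\ell_0$. We have added at most $2\alpha-\beta-2k\le\alpha-k$ points. Thus $K=K_0\cap E'_Z$ has colength at most $\alpha$ in $W$ and contains $\ell_0$. Again 2.2 applies. ◇

**Theorem 2.4.** *Let $\sigma'<\sigma$. Then $\mathcal H_{\sigma'}\subset\overline{\mathcal H}_\sigma$ if and only if $s'>0$, or $r'\le h$, or $\alpha-\beta\le2h+\epsilon'$.*

*Proof.* We apply 2.3 to a general $X'$. By (2),
$$2h+q'=q+2\alpha-\beta\ge\alpha-\beta.$$
If $s'>0$, then $b_{12}'=0$, and $y=x_3$ gives $\nu(\ell)=2h+q'$.

Let $s'\le0$. Then $L$ spans a subbundle of $W$ and has weight $e_3'-r'$. If $r'\le h$, we may take $y=L$, and again $\nu(\ell)=2(h-r')+q'+2r'=2h+q'$.

Suppose finally that $s'\le0$ and $r'>h$, so $y$ cannot be proportional to $L$. We show that the maximum of $\nu$ is $2h+\epsilon'$.

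Restriction to the curve $\{L=0\}\subset\mathbb P(W)$ gives a surjection $\mathrm{Sym}^2W(-f_2')\to\mathcal O(q'+2r')$. Its kernel $W(-e_1')$ has no $H^1$. So $L=M=0$ consists of $q'+2r'>0$ general points of that curve, and $\deg u$ counts those lying on $y=0$. If $y$ has weight $k$, it follows that
$$\deg u\le h^0(W(-k))-1\le2(e_3'-k)+\epsilon'.$$
Since $\deg w=k-e_3$, we get $\nu(\ell)\le2h+\epsilon'$. If $\epsilon'=0$, equality holds for $y=x_3$. If $\epsilon'=1$, it holds for a constant combination of $x_2,x_3$ vanishing at one of the points. ◇

## 3. Strata of the third kind

If $\sigma$ is of the third kind, we may assume $b_{11}=b_{12}=0$. This is automatic for $s>0$. For $q=r=s=0$, the form $Q_2$ has constant coefficients and we change coordinates. For $p=q=s=0$, the restrictions of $Q_1,Q_2$ to $x_3=0$ span a constant pencil of binary forms, and this pencil contains a square.

Thus
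$$Q_2=b_{13}x_1x_3+b_{22}x_2^2+b_{23}x_2x_3+b_{33}x_3^2,\qquad a_{11}b_{13}b_{22}\ne0.\tag{6}$$

**Definition.** In an unramified fibre, the *vertices* are the singular points of the three singular conics through the four points of $X$. The *diagonals* are the lines joining two vertices. A cover is *simple* if every fibre has at least three distinct points.

**Lemma 3.1.** *Let $\sigma$ be admissible with $s\ge0$, and let $Q_2$ be as in (6).*

*i) For any $b_{22}\neq0$, a general choice of the other coefficients defines a simple cover in $\mathcal H_\sigma$, unramified over the zeros of $a_{11}b_{13}b_{22}$.*

*ii) If $s>0$ and $X$ is general, then $A$ meets a diagonal in only finitely many unramified fibres. In at least one of them $a_{11}b_{13}b_{22}\neq0$.*

*Proof.* i) All fibres of $S$ are reduced, and the singular ones lie over the zeros of $b_{13}b_{22}$. The bundle $\mathrm{Sym}^2E(-f_1)$ is globally generated. So $X$ is smooth and transversal to these fibres, by Bertini's theorem.

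On a smooth fibre, $Q_1$ cuts an arbitrary binary quartic. The quartics with fewer than three distinct roots have codimension two. So do those having a multiple root and vanishing at the point of $A$. A general $Q_1$ avoids both sets.

The curve is connected because $h^0(E^\vee)=0$. Its monodromy is generated by transpositions, so it is the full symmetric group.

ii) Let $U$ be the ten-dimensional space of pairs of constant ternary quadratic forms with $b_{11}=b_{12}=0$. Let $U^\circ$ be the open set where there are four distinct base points and $a_{11}b_{13}b_{22}\ne0$. Let $\Theta$ be the closure of the hypersurface of $U^\circ$ where $(1:0:0)$ lies on a diagonal.

The equation $\theta$ of $\Theta$ is an eigenvector for the torus rescaling the $x_i$ and the two forms. Distinct monomials in $a_{11},b_{13},b_{22}$ have distinct characters, and $\theta$ is not such a monomial. Hence $\theta$ involves one of the other seven coefficients.

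When $s>0$, these seven have positive degree on $\mathbb P^1$, so $\theta(Q_1,Q_2)$ is a binary form of positive degree. All ten degrees are non-negative. Thus a general pair has $\theta(Q_1,Q_2)\neq0$ and avoids the codimension two set $\Theta\setminus U^\circ$. ◇

**Proposition 3.2.** *Let $\sigma$ be of the third kind, $\sigma'<\sigma$ and $\mathcal H_{\sigma'}\subset\overline{\mathcal H}_\sigma$. Then*
$$\beta\le2h,\qquad\beta\le\alpha+h,\qquad q'\le q.\tag{7}$$
*If $q=0$, then $\alpha$ and $h$ are even.*

*Proof.* First, $s'>0$. Otherwise $s=\beta=h=0$ and $\alpha>0$, and since $pr=0$, (2) would make $p'$ or $r'$ negative.

Take a family as in 0.2 (c), with $X'$ general. Over the general point of $\mathbb P^1$, the conic $Q_2$ and the point $A$ tend to $Q_2'$ and $A'$, by 0.3. The line $x_3=0$ is the tangent at $A$. So the limit of $x_3$ is $wx_3'$, with $\deg w=h$.

**Step 1.** *The first two inequalities.*

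Over the general point of $\mathbb P^1$, exactly two conics of the pencil restrict to a square on $x_3=0$. One is $Q_2$, with double point $A$. The other conic and its double point are
$$Q^*=4a_{11}b_{22}\,Q_1+(a_{12}^2-4a_{11}a_{22})\,Q_2,\qquad A^*=(a_{12}:-2a_{11}:0).$$
These expressions define non-zero maps $\mathcal O(f_1-p-q)\to F$ and $E\to\mathcal O(e_2+p)$.

The two conics remain distinct on the special fibre. Hence the limits of these maps are generically proportional to the corresponding maps for $X'$. The latter have no zeros, since $X'$ is general. Therefore
$$f_1-p-q\le f_1'-p'-q',\qquad e_2'+p'\le e_2+p,$$
which read $\beta\le2h$ and $\beta\le\alpha+h$.

**Step 2.** *The third inequality.*

On $X$ we have $\mathrm{div}\,x_3=2P+D_1+\dots+D_q$, where the $D_i$ have degree two and lie over the zeros of $b_{22}$. Writing a bar for limits of divisors,
$$2\overline P+\sum_{i=1}^q\overline D_i=2P'+\sum_{i=1}^{q'}D_i'+\pi^*\mathrm{div}\,w.\tag{8}$$
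Each $D_i'$ consists of two distinct points of an unramified fibre, and these $q'$ fibres are distinct. In each of them the right side of (8) has a point of odd multiplicity. So each contains some $\overline D_i$, and $q'\le q$.

**Step 3.** *Parity.*

Let $q=0$, so $q'=0$. Every fibre of $X'$ has an unramified point. Hence (8) gives $\mathrm{div}\,w=2T$ and $\overline P=P'+\pi^*T$. In particular $h$ is even.

We now adapt Mumford's argument for theta characteristics [9]. On the whole family, $x_3$ identifies $\mathcal O(2P)$ with $\omega_\pi(-e_3)$. By duality, the rank four bundle $V=\pi_*\omega_\pi(-P)$ carries the non-degenerate symmetric form $(y,y')\mapsto\mathrm{tr}(yy'/x_3)$, with values in $\mathcal O(e_3)$.

By (6), $x_2^2/x_3$ is a linear form on $X$, so it has trace zero. Thus $W=\langle x_2,x_3\rangle$ is an isotropic subbundle on the generic fibre, of degree $n-e_1$. Its limit has saturation $W'(-T)$, of degree $n-e_1'-h$.

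In each fibre of $V$ the isotropic planes form two conics in Plücker space. The section defined by $W$ specializes to the section defined by $W'(-T)$ plus a sum of such conics. The difference $\alpha-h$ of the degrees is therefore even. ◇

The converse is built from the following eight moves.

| move | $(\alpha,\beta,h)$ | $(p-p',\,q-q',\,r-r')$ |
|---|---|---|
| 1 | $(0,0,1)$ | $(0,2,-1)$ |
| 2 | $(0,1,1)$ | $(-1,3,0)$ |
| 3 | $(1,1,1)$ | $(1,1,1)$ |
| 4 | $(1,2,1)$ | $(0,2,2)$ |
| 5 | $(1,0,1)$ | $(2,0,0)$ |
| 6 | $(2,2,1)$ | $(2,0,3)$ |
| 7 | $(2,0,2)$ | $(4,0,0)$ |
| 8 | $(4,4,2)$ | $(4,0,6)$ |

**Definition.** A move from $\sigma'$ to $\sigma$ is *allowed* if both tuples are admissible, $s\ge0$, and, for moves 5 and 6, $q'\ge1$.

**Theorem 3.3.** *Let $\sigma$ be of the third kind and $\sigma'<\sigma$. Then the conditions of 3.2 are also sufficient for $\mathcal H_{\sigma'}\subset\overline{\mathcal H}_\sigma$.*

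*Proof.* By the forthcoming Key-lemma 4.2, it suffices to pass from $\sigma'$ to $\sigma$ by allowed moves. Every move lowers $s$, so all intermediate tuples have $s>0$. By (1), they are admissible as long as $p,q,r$ stay non-negative.

The inequalities (7) and $\alpha,\beta\ge0$ say that $(\alpha,\beta)\in h\Pi$, where $\Pi$ is the pentagon with vertices
$$(0,0),\ (1,0),\ (2,2),\ (1,2),\ (0,1).$$
These correspond, in cyclic order, to moves 1, 5, 6, 4, 2. Joining them to $(1,1)$ divides $\Pi$ into five unimodular triangles. So $(\alpha,\beta,h)$ is a non-negative integer combination of move 3 and two cyclically adjacent moves.

If $q'\ge1$, perform moves 1 and 2 last. No move lowers $q$, only move 1 lowers $r$, and only move 2 lowers $p$. Hence all the moves are allowed.

If $q'=0<q$, it suffices to find an allowed first move that raises $q$. Use move 3 or 4 if it occurs. Otherwise the combination involves only $\{1,5\}$ or only $\{1,2\}$, and move 1 or 2 occurs. If move 1 occurs, then $r'>r$, and it is allowed. If move 2 occurs, then $p'>p$, and it is allowed.

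If $q=0$, only moves 5 and 6 occur, say $i$ and $j$ times. Since $h=i+j$ and $\alpha=i+2j$ are even, so are $i$ and $j$. We then use moves 7 and 8 instead. ◇

## 4. Proof of the Key-lemma

For $X\in\mathcal H$, let $Y$ be the blow-up of $\mathbb P(E)$ along $X$, with exceptional divisor $N$. A point of $Y$ is a pair $(x,Q)$, where $Q$ is a conic of the pencil in some fibre and $x\in Q$. Let $R\subset Y$ be the locus where $Q$ is singular at $x$. The threefolds $Y$ form a smooth family over $\mathcal H$, in which $R$ is locally defined by two equations.

A section $\Gamma$ of $Y\to\mathbb P^1$ consists of a quotient $v:E\to\mathcal O(e_1)$ and a subbundle $Q:\mathcal O(f_2)\to F$ with $Q(v)=0$. For the moment $e_1,f_2$ are arbitrary integers.

By 0.2 (a), the polar of $v$ with respect to $Q$ is a non-zero map $\mathcal O(f_2-e_1)\to\ker v$. It vanishes exactly where $\Gamma$ meets $R$. Let $\mathcal O(e_3)$ be its saturation, and put $e_2=n-e_1-e_3$ and $f_1=n-f_2$. We call the resulting tuple the *type* of $\Gamma$. Its invariants satisfy
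$$e_1=H\cdot\Gamma,\qquad p=N\cdot\Gamma,\qquad r\ge\#(\Gamma\cap R),\qquad e_3=n-3e_1+p+r.\tag{9}$$

**Lemma 4.1.** *If the type $\sigma$ of $\Gamma$ has $s\ge0$, then $X\in\mathcal H_\sigma$. If $s>0$, then $\Gamma$ is the strict transform of $A$.*

*Proof.* Clearly $p,r\ge0$. On its tangent line at $v$, the conic $Q$ restricts to a square whose coefficient is a non-zero form of degree $q$. So $q\ge0$.

By (1), the $e_i$ and the $f_i$ are non-decreasing. Hence the filtrations $\mathcal O(e_3)\subset\ker v\subset E$ and $\mathcal O(f_2)\subset F$ split. If $s>0$, the inequalities are strict and the filtrations are unique. ◇

**Key-lemma 4.2.** *If $\sigma$ is obtained from $\sigma'$ by an allowed move, then $\mathcal H_{\sigma'}\subset\overline{\mathcal H}_\sigma$.*

*Proof.* We attach a vertical rational curve to a section and smooth the union, in the spirit of the comb technique of [7, II.7].

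Let $\mathcal K$ be the space of pairs consisting of $X\in\mathcal H$ and a genus zero stable map to $Y$ [6] with $r$ marked points, all mapping to $R$. We require degree one over $\mathbb P^1$, degree $e_1$ against $H$, and degree $p$ against $N$.

We have $-K_Y=3H-N-(n-2)\Phi$, where $\Phi$ is the class of a fibre. We apply the standard lower bound for deformations of maps [7, II.1] and then impose two equations at each marked point. Every component of $\mathcal K$ has dimension at least
$$2n+(3e_1-p-n+2)+r-2r=2n+2-e_3.\tag{10}$$

**Step 1.** *A point of $\mathcal K$ over a general $X'\in\mathcal H_{\sigma'}$.*

We have $s'>0$, and we may assume 3.1. The strict transform $\Gamma'$ of $A'$ meets $R$ in $r'$ distinct points, which we mark. For move 1 we forget one marking. For the other moves we attach a curve $T$ contained in one fibre. Plane curves below stand for their strict transforms.

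- *Move 2.* $T$ is the fibre of $N$ over a point of $A'\cap X'$.
- *Move 3.* In a ramified fibre, $T$ is the line joining the point of $A'$ to the ramification point $x$. By 3.1 it lies on no conic of the pencil, so $N\cdot T=1$. The conic meeting it twice at $x$ is the one singular at $x$. Thus $T$ meets $R$ over $x$, and we mark this point.
- *Move 4.* $T$ is a diagonal meeting $A'$ away from the vertices, as provided by 3.1 ii). We mark its two vertices.
- *Move 5.* $T$ is the line $x_3=0$ over a zero of $b_{22}'$. It contains two points of $X'$.
- *Move 6.* $T$ is the line of move 5, followed by the diagonal opposite to its vertex. We mark the three vertices. The two lines meet at the harmonic conjugate of that vertex with respect to the two points of $X'$. For general $Q_1'$ this point is not on $A'$.
- *Move 7.* $T$ is a general fibre of $S'$.
- *Move 8.* In a general fibre, take coordinates in which the points of $X'$ are $(\pm1:\pm1:1)$. The vertices are the coordinate points. The standard Cremona transformation sends the pencil of conics to the pencil of quartics passing through the four points and singular at the vertices. Let $T$ be the normalization of the member meeting $A'$. We mark the six points over its nodes.

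In moves 2–8, $H\cdot T=\alpha$ and $N\cdot T=p-p'$, and $T$ carries $r-r'$ markings. So in every case we obtain a point $\zeta\in\mathcal K$. Let $\mathcal K_0$ be a component through $\zeta$.

**Step 2.** *In moves 2–8, with $X'$ and $\Gamma'$ fixed, the marked curve $T$ moves in dimension at most $h-1$.*

In move 2 it lies over the finite set $A'\cap X'$. In moves 5 and 7 it has degree zero against $2H-N$, so it lies on a single conic of the pencil, namely a fibre of $S'$. This leaves finitely many choices in move 5 and one parameter in move 7.

In move 3 it cannot pass to an unramified fibre, because there a line through a vertex and a point of $X'$ contains a second point of $X'$. In its own fibre it is determined by $x$ and $A'$. In move 4 the claim follows from 3.1 ii).

In move 6 a nearby curve is a conic through five points, three of which are collinear. It is therefore a pair of lines of the same type, one of them contained in $S'$. In move 8 a nearby curve belongs to the pencil of quartics in its fibre, and so is determined by that fibre.

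**Step 3.** *The general map in $\mathcal K_0$ has irreducible source.*

Suppose not. Then every map in $\mathcal K_0$ has reducible source, and near $\zeta$ the source is a partial smoothing of that of $\zeta$. Consider its horizontal component. Its degrees against $H$ and $N$ and its number of markings are $(e_1',p',r')$, or possibly $(e_1'+1,p'+2,r'+1)$ in move 6.

By (9), its type $\sigma''$ has $f_1''=f_1'$ and $e_3''\ge e_3'$, so $s''>0$. By 4.1 and (3), the image of $\mathcal K_0$ in $\mathcal H$ has dimension at most $2n+2-e_3'$. By (10), the fibre of $\mathcal K_0$ over $X'$ has dimension at least $h$ at $\zeta$. But 4.1 shows that near $\zeta$ the horizontal component in this fibre is $\Gamma'$. This contradicts Step 2.

**Step 4.** *Conclusion.*

The general map in $\mathcal K_0$ is a section. Its type $\sigma''$ has $e_1''=e_1$, $p''=p$ and $r''\ge r$.

If $r''>r$, then $e_3''>e_3$ and $s''>0$. By 4.1 the section is then determined by $X$, and there are finitely many choices of markings. This gives $\dim\mathcal K_0\le2n+2-e_3''$, contradicting (10).

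Hence $\sigma''=\sigma$. By 4.1 the general point of $\mathcal K_0$ lies over $\mathcal H_\sigma$, so $X'\in\overline{\mathcal H}_\sigma$. ◇

Part i) of the Main Theorem now follows from 1.1, 2.4, 3.2 and 3.3.

## 5. The frontier condition

Together with 1.1 and 2.3, the next result completes part ii).

**Proposition 5.1.** *If $p=q=0$, then $\mathcal H_\sigma$ is closed. If $q=r=0$, then $\overline{\mathcal H}_\sigma$ is the union of the strata with $q'=r'=0$, $s'\ge s$ and $s'\equiv s \pmod 2$.*

*Proof.* In both cases $\sigma$ is of the third kind, by (1). Let $X'\in\mathcal H_{\sigma'}\cap\overline{\mathcal H}_\sigma$.

If $p=q=0$, then $p'+q'=-2h$, so $h=p'=q'=0$. Now $a_{11}'b_{22}'$ is a non-zero constant, so the quadric $Q^*$ of $X'$ has no zeros. The proof of $\beta\le2h$ in 3.2 therefore applies to $X'$. It gives $\beta=0$, and then $\alpha=0$.

If $q=r=0$, then $3f_1=n$, which forces $\beta=q'=r'=0$. The surfaces $S$ form a smooth family of $\mathbb P^1$-bundles. Since $-K_{S/\mathbb P^1}=H-f_1\Phi$, we have $A^2=e_1-f_1=-s$, so $S\cong\mathbb F_s$. Hence the parity of $s$ is constant in the family. The converse follows from 3.3. ◇

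**Theorem 5.2.** *The closure of every stratum of $\mathcal H$ is a union of strata if and only if $g\le10$.*

*Proof.* Let $z_0,z_1$ be coordinates on $\mathbb P^1$.

*Case $g\le10$.* Suppose that $\sigma$ is of the second kind, $\sigma'<\sigma$ and $\mathcal H_{\sigma'}\not\subset\overline{\mathcal H}_\sigma$. By 2.4, $s'\le0$, $r'\ge1$ and $\alpha-\beta>2h$. Using (2) and $q+2s=f_2-2e_1\ge0$, we get $q'\ge q+2\ge2-2s'$. By (1),
$$n\ge5(2-2s')+4+6s'\ge14,$$
a contradiction.

For $n\le13$, (1) shows that there is at most one stratum with $s>0$, except for $n=12$. There we find two, both with $q=r=0$. So 1.1 and 5.1 cover all the remaining closures.

*Case $g=11$ or $g\ge13$.* By (1), there is an admissible $\sigma'$ with $q'\ge2$, $s'\ge0$ and $r'+s'\ge1$. Put
$$\sigma=(e_1'+1,\,e_2'-1,\,e_3';\,f_1',f_2').$$
This tuple is admissible, and part i) shows that $\mathcal H_{\sigma'}\not\subset\overline{\mathcal H}_\sigma$. We prove that the two sets meet.

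By 3.1, choose $X'\in\mathcal H_{\sigma'}$ with $Q_2'=z_1^2x_2^2+x_3L$, where $L$ is a linear form. Let $d=e_2'-e_1'-1$. Let $E_\eta$ be generated by forms $x_1,y,y',x_3$ of weights $e_1',\,e_2'-1,\,e_1'+1,\,e_3'$, subject to
$$z_0^dy-z_1y'=\eta x_1.$$
For $\eta\ne0$ it has the splitting type prescribed by $\sigma$. For $\eta=0$ it is $E'$, with $y=z_1x_2$ and $y'=z_0^dx_2$.

The bundles $E'(e_3'-f_2')$ and $\mathrm{Sym}^2E'(-f_1')$ have no $H^1$. Hence $L$ and $Q_1'$ extend to forms $L_\eta$ and $Q_{1,\eta}$. The equations $Q_{1,\eta}=y^2+x_3L_\eta=0$ deform $X'$ into $\mathcal H_\sigma$.

*Case $g=12$.* Take $\sigma=(3,5,7;6,9)$ and $\sigma'=(3,5,7;5,10)$. Since $\beta>2h$, the inclusion fails.

Let $Q_2'=x_2^2-x_1x_3$, and let $Q_1'$ be general with $a_{11},a_{12}$ divisible by $z_1$. Over $z_1=0$ the curve $X'$ has exactly three points. It is smooth there because $a_{11}$ has a simple zero. Elsewhere the proof of 3.1 i) applies, so $X'\in\mathcal H_{\sigma'}$.

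The other coefficients of $Q_1'$ have degree at least five. We can therefore write $Q_1'=z_0^4P_2-z_1P_1$, with $P_1,P_2$ of weights $6,9$. Consider the rolling factors deformation (compare [12])
$$G_1=z_0^4Q_2'+\eta P_1,\qquad G_2=z_1Q_2'+\eta P_2,\qquad z_0^4G_2-z_1G_1=\eta Q_1'.$$
The scheme $G_1=G_2=Q_1'=0$ is locally defined by two equations. For $\eta=0$ it is $X'$. For general $\eta$ it is the complete intersection $G_1=G_2=0$, which lies in $\mathcal H_\sigma$. ◇

**Corollary 5.3.** *For every integer $\lambda$ with $n/3<\lambda\le n/2$, the locus $\{f_1\le\lambda\}\subset\mathcal H$ is irreducible. For $g\ge10$, it follows that $\overline{\mathcal M}_g^\lambda$ consists of all curves with $f_1\le\lambda$, whatever their invariant $t$.*

*If $\lambda=n/3$ is an integer and $g\ge3$, the locus is the disjoint union of two irreducible components.*

*Proof.* Let $\lambda>n/3$, and let $\sigma$ have $E$ balanced and $f_1=\lambda$. The locus is the union of the $\mathcal H_{\sigma'}$ with $\sigma'\le\sigma$, and $s\le0$.

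If $s<0$, then $f_2\le e_1+e_2-1\le2e_1$, and 1.1 applies. If $s=0$, then $\sigma$ is of the second kind, except for $n=4$, where there is only one stratum. A tuple $\sigma'<\sigma$ with $s'\le0$ then has $\beta=h=0$ and $\alpha=\epsilon'=1$. So 2.4 applies to every $\sigma'<\sigma$.

If $\lambda=n/3$, the locus consists of the strata with $q=r=0$. By 5.1 it has two disjoint components, distinguished by the parity of $s$. ◇

For $g=3$ the last statement recovers the two components of the Casnati–Ekedahl divisor found by Patel [10].
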